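\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[top=28truemm, bottom=25truemm, left=20truemm, right=20truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain} \newtheorem{thm}{Theorem} \newtheorem{prop}{Proposition}
\theoremstyle{definition} \newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\title[Exponential lower bounds for the primitive equations]{Optimal exponential lower bounds for the primitive equations, and polynomial upper bounds under fast rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the size of \emph{a priori} bounds for the three dimensional primitive equations with stress-free top and bottom. Kashiwabara recently bounded the vertical shear of a solution with initial data $a$ by $\exp(C\|a\|_{L^2}^2)$ times a polynomial in norms of the baroclinic part of $a$. We prove that this exponential is optimal: data of energy at most $R^2$ that are $e^{-cR^2}$-close to a two dimensional flow can develop a vertical shear of size $e^{cR^2}$. Without vertical viscosity, the full $H^1$-norm can exceed any given polynomial in the data by the same factor. In the opposite direction, if the Coriolis parameter is larger than a fixed power of the size of the data, then a polynomial upper bound holds, uniformly in time and in the vertical viscosity.
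\end{abstract}
\maketitle

\section{Introduction}
The primitive equations are the standard model for the large-scale motion of the ocean and the atmosphere; see the surveys \cite{LiTi2018, PTZ09}. For a fluid of constant temperature and salinity they read
\begin{equation} \label{PE}
\begin{aligned}
	\partial_t v + u\cdot\nabla v - \Delta_H v - \mu\,\partial_z^2 v + f v^\perp + \nabla_H\pi &= 0 &&\text{in } \Omega\times(0,\infty),\\
	\partial_z\pi = 0, \qquad \dv u &= 0 &&\text{in } \Omega\times(0,\infty).
\end{aligned}
\end{equation}
Here $\Omega = G\times(-h,0)$ with $G = (-\frac12,\frac12)^2$, and points of $\Omega$ are written as $(x,z)$, $x=(x_1,x_2)$. The velocity $u=(v,w)$ has horizontal part $v$ and vertical part $w$, the pressure is $\pi$, the subscript $H$ indicates horizontal derivatives, and $v^\perp=(-v_2,v_1)$. The horizontal viscosity is $1$, the vertical viscosity is $\mu\in[0,1]$, and $f\in\R$ is the Coriolis parameter. We impose
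\begin{equation} \label{BC}
	v|_{t=0}=a, \qquad \mu\,\partial_z v = 0,\ \ w=0 \ \text{ on } G\times\{-h,0\}, \qquad u,\ \pi \text{ periodic in } x.
\end{equation}
We write $v_z=\partial_z v$ and split $v$ into its barotropic part $\bar v=\frac1h\int_{-h}^0 v\,dz$ and its baroclinic part $\tilde v = v-\bar v$. Then $w=-\int_0^z \dv_H v\,dz'$ and $\dv_H\bar v=0$. We call $a$ \emph{admissible} if $\dv_H\bar a=0$ and its extension that is periodic in $x$, and even and $2h$-periodic in $z$, is of class $H^3$.

Cao and Titi \cite{CaTi07} proved that strong solutions are global when $\mu>0$; see also \cite{Kob06, KuZi07}. Cao, Li and Titi \cite{CLT2016} proved the same for $\mu=0$. In particular, admissible data generate a unique global solution for all $\mu$ and $f$. The bounds in these papers, and in the later works \cite{HiKa2016, Ju07}, are iterated exponentials of the data or are not explicit. For $\mu=1$ and $f=0$, Kashiwabara \cite{Kas26} reduced them to
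\begin{equation} \label{K1}
	\|v(t)\|_{H^1(\Omega)}^2 \le B(a)\, e^{C\|a\|_{L^2(\Omega)}^2} \qquad \forall t\ge0,
\end{equation}
with $B(a)$ a polynomial in $\|a\|_{H^1(\Omega)}$ and $\|a_z\|_{L^3(\Omega)}$. The heart of the proof is the control of the baroclinic part. The estimates $E_1(4,a)$ and $E_2(a)$ of \cite[Section 4]{Kas26} give
\begin{equation} \label{K2}
	\|\tilde v(t)\|_{L^4(\Omega)}^4 + \|v_z(t)\|_{L^2(\Omega)}^2
	\le C\big(1+\|\tilde a\|_{L^4(\Omega)}^4+\|a_z\|_{L^2(\Omega)}^2\big)\, e^{C\|a\|_{L^2(\Omega)}^2} \qquad \forall t\ge 0.
\end{equation}

For the two dimensional Navier--Stokes equations on the torus, which are the case $\tilde a=0$, the $H^1$-bound is linear in the data. One would therefore like to know whether the remaining exponential belongs to the primitive equations or only to the Gronwall inequality. We are not aware of earlier lower bounds that address this. Our first result shows that the exponential in \eqref{K2} cannot be improved.

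\begin{thm} \label{thm1}
	Let $\mu\in[0,1]$, $f=0$ and $j\in\mathbb N$. There is $c>0$ such that, for all sufficiently large $R$, there are smooth admissible data $a$ and a time $t\in(0,1)$ with
	\[
		\|a\|_{L^2(\Omega)}\le R, \qquad \|\tilde a\|_{C^j(\overline\Omega)}\le e^{-cR^2}, \qquad
		\|\tilde v(t)\|_{L^4(\Omega)}\ge e^{cR^2}, \qquad \|v_z(t)\|_{L^2(\Omega)}\ge e^{cR^2}.
	\]
	In view of \eqref{K2}, for $\mu=1$ and large $R$ we thus have
	\[
		e^{cR^2}\le \sup\big\{\|v_z(t)\|_{L^2(\Omega)} : t\ge0,\ \|a\|_{L^2(\Omega)}\le R,\ \|\tilde a\|_{H^1(\Omega)}\le 1\big\}\le e^{CR^2}.
	\]
\end{thm}

For the system of \cite{CLT2016} the lower bound extends to the full norm, whatever polynomial prefactor is allowed.

\begin{thm} \label{thm2}
	Let $f=0$ and $j,k\in\mathbb N$. There are $c,C>0$ such that, for all sufficiently large $R$, there are smooth admissible data $a$ with $\|a\|_{L^2(\Omega)}\le R$ and
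	\[
		\sup_{0<t<1}\|v(t)\|_{H^1(\Omega)}\ge \big(1+\|a\|_{C^j(\overline\Omega)}\big)^k e^{cR^2}
		\qquad\text{whenever } 0\le\mu\le e^{-CR^2}.
	\]
\end{thm}

A polynomial amount of rotation removes the exponential altogether.

\begin{thm} \label{thm3}
	There is $N_0$, depending only on $h$, with the following property. Let $\mu\in[0,1]$ and $R\ge2$, and let $a$ be admissible with $\|a\|_{H^3(\Omega)}\le R$. If $|f|\ge R^{N_0}$, then
	\[
		\|v(t)\|_{H^3(\Omega)}^2+\int_0^t\big(\|\nabla_H v\|_{H^3(\Omega)}^2+\mu\|v_z\|_{H^3(\Omega)}^2\big)\,ds\le R^{N_0}\qquad\forall t\ge0.
	\]
\end{thm}

\begin{rem}
	(i) By Theorem \ref{thm1}, the exponent in \eqref{K2} cannot be replaced by $o(\|a\|_{L^2}^2)$, even if the prefactor is an arbitrary polynomial in $\|a\|_{L^2}$ and $\|\tilde a\|_{C^j}$. In particular, the norm $\|v\|_{L^2}+\|v_z\|_{L^2}$ used for $z$-weak solutions admits no polynomial bound in terms of its initial value.

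	(ii) Theorems \ref{thm2} and \ref{thm3} both cover $\mu=0$. Hence the assumption on $f$ in Theorem \ref{thm3} cannot be dropped.

	(iii) The barotropic part of the data in Theorem \ref{thm1} is exponentially large in $H^1$. We therefore do not decide whether, for $\mu=1$ and $f=0$, the right-hand side of \eqref{K1} can be replaced by a polynomial in the full norms of $a$. Theorems \ref{thm1} and \ref{thm2} show that such a bound could neither come from an improvement of \eqref{K2} nor be uniform in $\mu$.
\end{rem}

The lower bounds rest on a linear statement. We call a vector field on $\R^2$ \emph{axisymmetric} if it has the form $P(|x|)x+Q(|x|)x^\perp$, and \emph{azimuthal} if $P=0$. An azimuthal solution $b$ of the heat equation solves the two dimensional Navier--Stokes equations. Baroclinic perturbations of $b$ do not feel the pressure and, apart from vertical viscosity, are governed by
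\begin{equation} \label{lin}
	\partial_t\beta+b\cdot\nabla_H\beta+\beta\cdot\nabla_H b=\Delta_H\beta \qquad\text{in }\R^2 .
\end{equation}
We measure them by $\|\beta\|_t^2=t^2\int_{\R^2}|\beta|^2e^{|x|^2/4t}\,dx$.

\begin{prop} \label{prop}
	For every $\nu_*>0$ there are $\nu\ge\nu_*$, $L\ge1$, $C\ge 1$ and an axisymmetric $\beta_*\in C_c^\infty(\R^2)$ with the following property. Let $N\in\mathbb N$, $t_1=e^{L/2}$ and $T=t_1e^{NL}$. Then there is an azimuthal field $b_0$, supported in $\{2\le|x|\le C\sqrt T\}$ and satisfying $|b_0(x)|\le C/|x|$, such that for $b=e^{t\Delta_H}b_0$:

	\textup{(a)} axisymmetric solutions of \eqref{lin} satisfy $\|\beta(t)\|_t\le C(t/t')^{\nu+1}\|\beta(t')\|_{t'}$ for $t_1\le t'\le t\le T$;

	\textup{(b)} the solution with $\beta(t_1)=\beta_*$ satisfies $\|\beta(T)\|_{L^2(|x|\le C\sqrt T)}\ge C^{-1}T^{\nu-2}$.
\end{prop}

The energy of $b_0$ is only $O(\log T)$, so the amplification in (b) is exponential in the energy. The mechanism is Rayleigh's centrifugal instability \cite{Ray17}, which acts where the circulation $|x||b|$ decreases outward. We let the circulation decrease linearly in $\log|x|$, so that each dyadic scale amplifies the perturbation by a large factor and passes it on to the next. To keep the energy per scale bounded, the circulation is restored periodically by upward jumps. These jumps are stabilizing, and the main difficulty is to show that the perturbation survives them. We treat the height of a jump as a complex parameter and find a good real value by the two-constants theorem.

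Amplification by an instability repeated on many scales underlies the work on non-uniqueness for the Navier--Stokes equations by Jia and \v Sver\'ak \cite{JiSv15} and Albritton, Bru\'e and Colombo \cite{ABC22}; see in particular the viscous cascade of Hou, Qin, Song and Zhang \cite{HQSZ26}. The use of subharmonicity to bound products of operators from below goes back to Herman \cite{Her83}.

Proposition \ref{prop} is proved in Section \ref{s2}. In Section \ref{s3} we deduce Theorems \ref{thm1} and \ref{thm2} by Grenier's method of high-order approximate solutions \cite{Gre00}. Theorem \ref{thm3} is proved in Section \ref{s4}. The averaging used there is classical for rotating fluids \cite{BMN99}, and the resonant structure of the primitive equations appears in \cite{GILT22, LLT22}. Our observation is that this structure leaves no term to be handled by the Gronwall inequality.

We write $\|\cdot\|_{L^p_xH^k_z}$ for the $L^p$-norm in $x$ of the $H^k$-norm in $z$. The letters $c$ and $C$ denote positive constants whose dependence is specified in each section, and $A\simeq B$ means $cB\le A\le CB$.

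\section{Proof of Proposition \ref{prop}} \label{s2}
Let $\sigma$ be a large parameter, $K=\sigma^{20}$ and $\Lambda=\log\sigma$. Until the last paragraph of this section all constants are absolute, and $o(1)$ refers to $\sigma\to\infty$.

\subsection{Step 1: the equation in similarity variables}
Put $r=|x|$, $b=\gamma(r,t)x^\perp/r^2$ and $\beta=Px+Qx^\perp$. Then \eqref{lin} becomes
\[
	\partial_tP=\Big(\partial_r^2+\frac3r\partial_r\Big)P+\frac{2\gamma}{r^2}Q,\qquad
	\partial_tQ=\Big(\partial_r^2+\frac3r\partial_r\Big)Q-\frac{\partial_r\gamma}{r}P .
\]
In the variables $s=\log t$, $\rho=r/\sqrt t$ and $\xi=\rho^2/4$, the function $\Phi=t^2(P,KQ)$ solves
\begin{equation} \label{sim}
	\partial_s\Phi=\mathcal L\Phi+\frac12\begin{pmatrix}0&\gamma/(K\xi)\\-K\gamma_\xi&0\end{pmatrix}\Phi,
	\qquad \mathcal L=\partial_\rho^2+\Big(\frac3\rho+\frac\rho2\Big)\partial_\rho+2 .
\end{equation}
Here $\mathcal L$ is the radial Fokker--Planck operator of $\R^4$. It is self-adjoint and nonpositive in $L^2(\rho^3e^{\rho^2/4}d\rho)$, whose norm and inner product we denote by $\|\cdot\|$ and $(\cdot,\cdot)$. The norms $\|\Phi\|$ and $\|\beta\|_t$ are equivalent, with constants depending only on $K$.

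We regard the initial circulation as a function $\gamma_0(\tau)$ of $\tau=\log(r^2/4)$. The vorticity $\partial_r\gamma/r$ solves the heat equation in $\R^2$, whose kernel on radial functions is, in the present variables,
\[
	e^{-\xi-\eta}I_0(2\sqrt{\xi\eta})=\sum_{n\ge0}p_n(\xi)p_n(\eta),\qquad p_n(\eta)=e^{-\eta}\frac{\eta^n}{n!}.
\]
Hence
\begin{equation} \label{kernel}
	\gamma_\xi(\xi,s)=-\sum_{n\ge0}p_n(\xi)\int_0^\infty p_n'(\eta)\,\gamma_0(s+\log\eta)\,d\eta,\qquad \gamma(0,s)=0.
\end{equation}
We have $\sum_np_n=1$ and $|p_n'|\le1$, and each $p_n$ is unimodal with $p_n(\eta)\le C\eta^{-1/2}$. So the variation of $p_n$ on $[e^k,e^{k+1}]$ is at most $Ce^{-|k|/2}$, and
\begin{equation} \label{local}
	|\gamma_\xi(\xi,s)|+|\gamma(\xi,s)/\xi|\le C\sum_{k\in\mathbb Z}e^{-|k|/2}\sup_{[s+k,\,s+k+1]}|\gamma_0| .
\end{equation}

The model for one jump, of height $\lambda\in\mathbb C$, is
\begin{equation} \label{model}
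	\gamma_0^\lambda(\tau)=K+K^{-1}\big(-\sigma^2\tau+\lambda\mathbf 1_{\tau>0}\big),\qquad |\lambda|\le4\sigma^6 .
\end{equation}
Let $\gamma^\lambda$ be given by \eqref{kernel}. For $n\ge1$ the coefficient of $p_n(\xi)$ in $K\gamma^\lambda_\xi$ is $-\sigma^2/n+\lambda p_n(e^{-s})$, and $p_n(e^{-s})\le Ce^{-|s|/2}$. For $n=0$ and $|s|\le\sigma^4$ it is $K^2+O(\sigma^6)$. Therefore, for $|s|\le\sigma^4$ and uniformly in $\xi$,
\begin{equation} \label{coef}
	\frac{\gamma^\lambda}{K\xi}=U+O(\sigma^6K^{-2}),\qquad
	-K\gamma^\lambda_\xi=W+O(\sigma^6e^{-\xi})+O(|\lambda|e^{-|s|/2}),
\end{equation}
where
\[
	U=\frac{1-e^{-\xi}}{\xi},\qquad W=\sigma^2E-K^2e^{-\xi},\qquad
	E=\sum_{n\ge1}\frac{p_n(\xi)}n=e^{-\xi}\int_0^\xi\frac{e^\eta-1}{\eta}\,d\eta .
\]

\subsection{Step 2: an unstable eigenvalue with a spectral gap}
As $\xi\to\infty$, both $U$ and $E$ equal $\xi^{-1}+O(\xi^{-2})$, and these expansions may be differentiated. Write
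\[
	W=\sigma^2E(1-e^{-\psi}),\qquad \psi=\log(\sigma^2K^{-2}e^\xi E).
\]
The function $\psi$ is increasing, has a single zero $\xi_0\simeq\Lambda$, and satisfies $\psi'=1+O(\xi^{-1})$ and $\psi''=O(\xi^{-2})$ for large $\xi$. Fix $\chi\in C_c^\infty(-\frac1{10},\frac1{10})$ with $0\le\chi\le\chi(0)=\frac1{10}$, and define a smooth weight $\kappa>0$ by
\[
	\kappa^4=U^{-2}\big(W^2+\chi(\xi-\xi_0)^2\sigma^4E^2\big).
\]
Then $\kappa^2\simeq(\sigma^2E+K^2e^{-\xi})/U$. Moreover $\partial_\xi\log\kappa$ is $O(1)$ everywhere and $O(\xi^{-1})$ for $\xi\ge2\xi_0$. Hence
\begin{equation} \label{kappa}
	c(1+Ke^{-\xi/2})\le\kappa\le CK,\qquad |\partial_\rho\log\kappa|^2=\xi|\partial_\xi\log\kappa|^2\le C\Lambda .
\end{equation}
In the unknown $(\Phi_1,\Phi_2/\kappa)$, the main part of \eqref{sim} is generated by
\[
	\mathcal A=\begin{pmatrix}\mathcal L&\kappa U/2\\ W/(2\kappa)&\kappa^{-1}\mathcal L\kappa\end{pmatrix}.
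\]
Integration by parts gives
\begin{equation} \label{conj}
	\re\big(\kappa^{-1}\mathcal L(\kappa F),F\big)=(\mathcal LF,F)+\|F\,\partial_\rho\log\kappa\|^2 .
\end{equation}
With $\Psi_\pm=(\Psi_1\pm\Psi_2)/\sqrt2$ and $g=\frac14(\kappa U+W/\kappa)$, it follows that
\begin{equation} \label{form}
	\re(\mathcal A\Psi,\Psi)\le\big((\mathcal L+g)\Psi_+,\Psi_+\big)+\big((\mathcal L-g)\Psi_-,\Psi_-\big)+C\Lambda\|\Psi\|^2 .
\end{equation}

We need the shape of $g$. Since $\kappa^2U\ge|W|$, we have $0\le g\le\kappa U/2$. For $\xi\le\xi_0-\frac1{10}$ we have $g=0$. For $|\xi-\xi_0|\le\frac1{10}$ we have $\kappa^2U\le\frac15\sigma^2E$, and so $g\le\sigma/(4\xi_0)$. For $\xi\ge\xi_0+\frac1{10}$, both off-diagonal entries of $\mathcal A$ are equal to $g=\frac12\sqrt{UW}$, and
\[
	\partial_\xi\log g^2=-\frac{2+o(1)}{\xi}+\frac{1+o(1)}{e^\psi-1}.
\]
Thus $g$ attains its maximum $g_*=(1+o(1))\sigma/(2\xi_0)$ at a point $\xi_*=\rho_*^2/4=\xi_0+\log\Lambda+O(1)$. For $|\xi-\xi_*|\le1$ we have $-\partial_\xi^2\log g\simeq\Lambda^{-1}$ and $|\partial_\xi^3g|\le C\sigma$. Elsewhere in $\xi\ge\xi_0+\frac1{10}$, the derivative of $g$ has the sign of $\xi_*-\xi$. Consequently
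\begin{equation} \label{gshape}
	g\le g_*-c\sigma\Lambda^{-2}\min\{1,(\rho-\rho_*)^2\},\qquad
	\omega:=\Big(-\frac12\partial_\rho^2g(\rho_*)\Big)^{1/2}\simeq(\sigma/\Lambda)^{1/2}.
\end{equation}

We now carry out the harmonic approximation, as in \cite{Sim83}. Multiplication by $\rho^{3/2}e^{\rho^2/8}$ turns $\mathcal L+g$ into the operator
\[
	H=\partial_\rho^2+g+1-\frac{\rho^2}{16}-\frac3{4\rho^2}\qquad\text{in }L^2(d\rho).
\]
Choose smooth $\chi_0,\chi_1$ with $\chi_0^2+\chi_1^2=1$, varying on the scale $\sigma^{-1/5}$, such that $\chi_0=1$ for $|\rho-\rho_*|\le\sigma^{-1/5}$ and $\chi_0=0$ for $|\rho-\rho_*|\ge2\sigma^{-1/5}$. Let $\varphi=e^{-\omega(\rho-\rho_*)^2/2}$. On the support of $\chi_0$,
\[
	H=\partial_\rho^2+g_*-\omega^2(\rho-\rho_*)^2+O\big(\sigma\Lambda^C|\rho-\rho_*|^3+\Lambda\big).
\]
The oscillator $\partial_\rho^2-\omega^2(\rho-\rho_*)^2$ has the eigenvalues $-\omega,-3\omega,\dots$, and $\varphi$ is its first eigenfunction. If $F\perp\chi_0\varphi$, then $\chi_0F\perp\varphi$. Using \eqref{gshape} for $\chi_1F$ and $\sigma^{2/5}\Lambda^C\ll\omega\ll\sigma^{3/5}\Lambda^{-2}$, we obtain in $L^2(d\rho)$
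\[
	(HF,F)\le\sum_{i=0,1}(H\chi_iF,\chi_iF)+C\sigma^{2/5}\|F\|^2\le\big(g_*-3\omega+o(\omega)\big)\|F\|^2 .
\]
Let $\nu_0=g_*-\omega$, and let $\mathbf e$ be the unit vector with $\mathbf e_-=0$ and $\mathbf e_+$ proportional to $\rho^{-3/2}e^{-\rho^2/8}\chi_0\varphi$. By \eqref{form} and $\mathcal L-g\le0$,
\begin{equation} \label{gap0}
	\re\big((\mathcal A-\nu_0)\Psi,\Psi\big)\le-\omega\|\Psi\|^2\qquad\text{for }\Psi\perp\mathbf e.
\end{equation}
On the support of $\mathbf e$, the difference $\kappa^{-1}\mathcal L\kappa-\mathcal L$ is a first order operator with coefficients $O(\Lambda^C)$, and so is its adjoint. Since $\varphi$ has width $\omega^{-1/2}$, we get
\begin{equation} \label{quasi}
	\|(\mathcal A-\nu_0)\mathbf e\|+\|(\mathcal A^*-\nu_0)\mathbf e\|\le\Lambda^C(\sigma\omega^{-3/2}+\omega^{1/2})=o(\omega).
\end{equation}

Relative to $\mathbb C\mathbf e\oplus\mathbf e^\perp$, the operator $\mathcal A-\nu_0$ therefore differs from $0\oplus\mathcal D$ by an operator of norm $o(\omega)$, where $\re\mathcal D\le-\omega$. Integrating the resolvent over the circle of radius $\omega/2$, we find a simple real eigenvalue
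\[
	\nu=\nu_0+o(\omega)\simeq\sigma/\Lambda
\]
of $\mathcal A$, whose spectral projection $\Pi$ satisfies $\|\Pi-(\cdot,\mathbf e)\mathbf e\|=o(1)$. If $\Pi\Psi=0$, then $|(\Psi,\mathbf e)|=o(1)\|\Psi\|$, and \eqref{gap0} and \eqref{quasi} give
\begin{equation} \label{gap}
	\re\big((\mathcal A-\nu)\Psi,\Psi\big)\le-2\|\Psi\|^2\qquad\text{for }\Psi\in\ker\Pi .
\end{equation}

\subsection{Step 3: choice of the jump}
From now on let $\Psi=e^{-\nu s}(\Phi_1,\Phi_2/\kappa)$. Then \eqref{sim} takes the form
\begin{equation} \label{norm}
	\partial_s\Psi=\big(\mathcal A-\nu+\mathcal E(s)\big)\Psi .
\end{equation}
Put $s_0=40\Lambda$. For the model \eqref{model}, the bounds \eqref{coef} and \eqref{kappa} show that
\begin{equation} \label{small}
	\|\mathcal E(s)\|\le C\sigma^{-14}
\end{equation}
for $s_0\le|s|\le\sigma^4$. If $\lambda=0$, this holds for all $|s|\le\sigma^4$.

Let $A=\|\Pi\Psi\|$ and $B=\|(1-\Pi)\Psi\|$, and let $\mathcal C$ be the cone $\{B\le A\}$. Wherever \eqref{small} holds, \eqref{gap} gives
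\[
	|A'|\le C\sigma^{-14}(A+B),\qquad B'\le-2B+C\sigma^{-14}(A+B).
\]
On any interval $[s',s'']$ of length at most $\sigma^4$ on which \eqref{small} holds, we deduce:
\begin{itemize}
	\item[(C1)] $\|\Psi(s'')\|\le C\|\Psi(s')\|$.
	\item[(C2)] If $\Psi(s')\in\mathcal C$, then $\Psi(s'')\in\mathcal C$ and $\frac12A(s')\le A(s'')\le2A(s')$.
	\item[(C3)] If $\Psi(s'')\notin\mathcal C$, then $\|\Psi(s'')\|\le Ce^{-(s''-s')}\|\Psi(s')\|$.
\end{itemize}
For (C3), note that by (C2) the solution lies outside $\mathcal C$ on the whole interval, so that $B'\le-B$.

For $|s|\le s_0$ we only need a rough bound. Replace $\kappa$ by $\kappa_1=(K^2e^{-\xi}/U+\sigma^6)^{1/2}$, which also satisfies \eqref{kappa}. By \eqref{coef}, the two off-diagonal entries become
\[
	\tfrac12\kappa_1U+O(1)\qquad\text{and}\qquad
	\frac{-K^2e^{-\xi}+O(\sigma^6)}{2\kappa_1}=-\tfrac12\kappa_1U+O(\sigma^3).
\]
The matrix is thus real antisymmetric up to $O(\sigma^3)$, also for complex $\lambda$. By \eqref{conj} the corresponding norm grows at rate at most $C\sigma^3$, and the two changes of weight cost a factor $CK^2$. Together with (C1), this shows that the evolution operator $\mathcal S_\lambda$ of \eqref{norm} for the model satisfies
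\begin{equation} \label{rough}
	\|\mathcal S_\lambda(s'',s')\|\le e^{D}\quad(-\sigma^4\le s'\le s''\le\sigma^4),\qquad D=C\sigma^3\Lambda=o(\sigma^4).
\end{equation}

Let $\mathbf e_*$ be a real unit vector in the range of $\Pi$, and define $F(\lambda)$ by
\[
	\Pi\,\mathcal S_\lambda(\sigma^4/2,-\sigma^4/2)\,\mathbf e_*=F(\lambda)\,\mathbf e_* .
\]
The coefficients of \eqref{norm} are affine in $\lambda$, so $F$ is holomorphic for $|\lambda|\le4\sigma^6$. We have $|F|\le2e^D$ by \eqref{rough} and $|F(0)|\ge\frac12$ by (C2). Apply the two-constants theorem in the disc $|\lambda|<4\sigma^6$ slit along $[\sigma^6,2\sigma^6]$. The harmonic measure of the slit at the origin is an absolute constant $\vartheta\in(0,1)$, whence
\[
	\tfrac12\le(2e^D)^{1-\vartheta}\max_{[\sigma^6,\,2\sigma^6]}|F|^\vartheta .
\]
We can therefore fix a \emph{real} $\lambda\in[\sigma^6,2\sigma^6]$ with
\begin{equation} \label{good}
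	|F(\lambda)|\ge e^{-CD}.
\end{equation}
Set $L=\lambda/\sigma^2\in[\sigma^4,2\sigma^4]$. With this choice, one jump restores exactly the circulation lost over a length $L$.

\subsection{Step 4: passage through $N$ jumps}
Let $\gamma_0$ vanish outside $[0,(N+1)L]$, and let it agree on this interval with the $L$-periodic function equal to $K-K^{-1}\sigma^2\tau$ on $(-L,0]$. The corresponding field $b_0$ has the support and the size stated in the proposition.

Fix $n\in\{1,\dots,N\}$ and translate $s$ and $\tau$ by $nL$. Then $\gamma_0-\gamma_0^\lambda$ vanishes for $|\tau|<L$ and is bounded by $3K+|\tau|$. By \eqref{local} and \eqref{kappa}, the operators $\mathcal E(s)$ for $\gamma_0$ and for $\gamma_0^\lambda$ differ by at most $CK^2e^{-L/4}\le e^{-L/5}$ when $|s|\le L/2$. So the true equation satisfies \eqref{small} for $s_0\le|s|\le L/2$. By \eqref{rough} and the Duhamel formula, its evolution operator on $[-L/2,L/2]$ differs from $\mathcal S_\lambda$ by at most $e^{-L/6}$. We claim that its solutions satisfy
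\begin{equation} \label{claim}
	\Psi(-L/2)\in\mathcal C\quad\Longrightarrow\quad \Psi(L/2)\in\mathcal C\ \text{ and }\ A(L/2)\ge e^{-CD}A(-L/2).
\end{equation}

We may assume $A(-L/2)=1$. Let $\Psi^0$ be the solution with $\Psi^0(-\sigma^4/2)=\mathbf e_*$. By (C2) there is a scalar $k$ with $|k|\simeq1$ and $\Pi(\Psi-k\Psi^0)(-s_0)=0$. By (C1) and (C3), $\|(\Psi-k\Psi^0)(-s_0)\|\le e^{-L/5}$. Since $D=o(L)$, the bounds \eqref{rough} and \eqref{good} yield
\[
	A(\sigma^4/2)\ge|k|\big(|F(\lambda)|-2e^{-L/6}\big)-Ce^{D-L/5}\ge e^{-CD},\qquad \|\Psi(s_0)\|\le Ce^D .
\]
If $\Psi(\sigma^4/2)$ were outside $\mathcal C$, then (C3) would give $A(\sigma^4/2)\le Ce^{D-L/5}$, a contradiction. So it lies in $\mathcal C$, and (C2) on $[\sigma^4/2,L/2]$ proves \eqref{claim}.

Finally, fix $\sigma$ so large that all of the above holds, that $\nu\ge\nu_*$, and that $CD\le L$. Constants may now depend on $\sigma$, but not on $N$. Over one period, or part of one, $\|\Psi\|$ grows by a factor at most $2e^D\le e^L$. This gives (a). For (b), define $\beta_*$ by $\Psi(L/2)=\mathbf e$, in the original variable $s$. This vector is smooth, has compact support, and lies in $\mathcal C$. Applying \eqref{claim} $N$ times, we find that $\Psi(\log T)\in\mathcal C$ and $A(\log T)\ge\frac12e^{-NL}$. On $\mathcal C$ we have $|(\Psi,\mathbf e)|\ge A/2$. Hence the $L^2$-norm of $\Phi(\log T)$ over the support of $\mathbf e$ is at least $cT^{\nu-1}$, which is (b). \qed

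\section{Proof of Theorems \ref{thm1} and \ref{thm2}} \label{s3}
We apply Proposition \ref{prop} with $N$ large and with $\nu_*$ to be chosen in Step 3. In this section constants may depend on $\nu_*$, $h$, $j$ and $k$, but not on $T$. Let $\ell>0$ and $m\in\frac\pi h\mathbb N$ satisfy
\begin{equation} \label{scales}
	\ell\le T^{-1},\qquad \mu':=\mu m^2\ell^2\le T^{-1}.
\end{equation}
We look for $v$ in the form
\begin{equation} \label{resc}
	v(x,z,t)=\ell^{-1}V\big(x/\ell,\ mz,\ t_1+t/\ell^2\big),
\end{equation}
where $V(x,\zeta,t)$ is $\ell^{-1}$-periodic in $x$, and even and $2\pi$-periodic in $\zeta$. Then $v$ solves \eqref{PE}--\eqref{BC} with $f=0$ if $V$ solves the same equations for $-\pi<\zeta<0$, with vertical viscosity $\mu'$. The $L^2$-norms of $v$ and $V$ agree up to a factor depending on $h$.

\subsection{Step 1: an approximate solution}
We first work with $x\in\R^2$ and $t_1\le t\le T$. The bound on $b_0$ implies
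\begin{equation} \label{b}
	\|b(t)\|_{L^2}^2\le C\log T,\qquad \|\nabla_H^ib(t)\|_{L^\infty}\le C_it^{-(i+1)/2}.
\end{equation}
Put $\|\beta\|_{t,i}=\sum_{|\alpha|\le i}t^{|\alpha|/2}\|\partial_x^\alpha\beta\|_t$. By \eqref{b}, after parabolic rescaling to a unit time interval, \eqref{lin} has coefficients bounded with all derivatives, uniformly in $T$. Weighted energy estimates then give $\|\beta(t)\|_{t,i}\le C_i\|\beta(t')\|_{t',i}$ for $t'\le t\le2t'$, and $\|\beta(2t')\|_{2t',i}\le C_i\|\beta(t')\|_{t'}$. So Proposition \ref{prop}(a) holds in each of these norms. The same bound holds for axisymmetric solutions of the heat equation, because $\mathcal L\le0$.

Let $\mathcal N(\beta,\beta')=\beta\cdot\nabla_H\beta'-(\int_0^\zeta\dv_H\beta\,d\zeta')\,\partial_\zeta\beta'$. We define $\beta_n=\sum_{l=0}^n\beta_{n,l}(x,t)\cos l\zeta$ recursively, with all $\beta_{n,l}$ axisymmetric and $\beta_{n,0}$ azimuthal. Start from $\beta_1=e^{-\mu'(t-t_1)}\beta\cos\zeta$, where $\beta$ is the solution in Proposition \ref{prop}(b). For $n\ge2$ solve
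\[
	(\partial_t-\Delta_H-\mu'\partial_\zeta^2)\beta_n+b\cdot\nabla_H\beta_n+\beta_n\cdot\nabla_Hb+\nabla_H\pi_n
	=-\sum_{i=1}^{n-1}\mathcal N(\beta_i,\beta_{n-i}),\qquad \beta_n(t_1)=0.
\]
For $l\ge1$ this is \eqref{lin} with a source and the damping $\mu'l^2$. For $l=0$ the azimuthal component is a heat equation, and the radial component is a gradient and defines $\pi_n$.

The Sobolev inequality gives $\|\mathcal N(\beta,\beta')\|_{t,i}\le Ct^{-2}\|\beta\|_{t,i+3}\|\beta'\|_{t,i+3}$, where the norms are summed over the finitely many modes. By the Duhamel formula and induction,
\[
	\|\beta_n(t)\|_{t,i}\le C_{n,i}\,t^{n(\nu+1)}.
\]
With $\varepsilon=T^{-\nu-4}$ we thus have $\varepsilon^n\|\beta_n(t)\|_{t,i}\le C_{n,i}T^{-3n}$. In particular
\begin{equation} \label{sizes}
	\varepsilon\|\beta_1(T)\|_{L^2(|x|\le C\sqrt T)}\ge cT^{-6},\qquad
	\varepsilon^n\|\beta_n(T)\|_{L^2}\le C_nT^{-7}\quad(n\ge2).
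\end{equation}

Let $\theta$ be a smooth radial function equal to $1$ for $|x|\le\frac14$ and to $0$ for $|x|\ge\frac13$. For $n_0$ to be fixed, set
\[
	V^{\rm a}=\theta(\ell x)\Big(b+\sum_{n=1}^{n_0}\varepsilon^n\beta_n\Big),
\]
and extend it periodically in $x$. Its vertical average is azimuthal, hence divergence-free. The cutoff acts only where $|x|\ge T/4$. There $b$, $\beta_n$ and their derivatives are $O(e^{-cT})$ in $L^2\cap L^\infty$, by the support of $b_0$ and by the Gaussian weights. A radial gradient multiplied by $\theta(\ell x)$ is the gradient of a periodic function. Therefore $V^{\rm a}$ solves the equations for $V$ up to a residual $\mathcal R$ with
\[
	\int_{t_1}^T\|\mathcal R\|_{L^2}\,dt\le C_{n_0}T^{-3n_0}.
\]

\subsection{Step 2: the exact solution}
Let $V$ be the global solution with $V(t_1)=V^{\rm a}(t_1)$, and let $d=V-V^{\rm a}$. The vertical velocity of $d$ has $L^2$-norm at most $\pi\|\dv_Hd\|_{L^2}$. The energy estimate for $d$, using horizontal viscosity only, therefore gives
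\[
	\frac{d}{dt}\|d\|_{L^2}\le C\big(\|\nabla_HV^{\rm a}\|_{L^\infty}+\|\partial_\zeta V^{\rm a}\|_{L^\infty}^2\big)\|d\|_{L^2}+\|\mathcal R\|_{L^2}
	\le\frac{C_*}{t}\|d\|_{L^2}+\|\mathcal R\|_{L^2}.
\]
Here $C_*$ comes from \eqref{b}. It does not depend on $n_0$, provided $T$ is large in terms of $n_0$. Fix $n_0\ge C_*+3$. Then $\|d(T)\|_{L^2}\le C_{n_0}T^{C_*-3n_0}\le T^{-7}$ for large $T$.

We return to $v$ by \eqref{resc}, and put $a=v(0)$ and $t_*=\ell^2(T-t_1)\in(0,1)$. By \eqref{sizes}, the $L^2$-norm of $\tilde v(t_*)$ over $\{|x|\le C\ell\sqrt T\}$ is at least $cT^{-6}$. The H\"older inequality, and the Wirtinger inequality for $\frac{2\pi}m$-periodic functions, give
\begin{equation} \label{out}
	\|\tilde v(t_*)\|_{L^4(\Omega)}\ge cT^{-6}(\ell^2T)^{-1/4},\qquad \|v_z(t_*)\|_{L^2(\Omega)}\ge c\,mT^{-6}.
\end{equation}
The data are smooth and admissible, and they satisfy
\begin{equation} \label{in}
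	\|a\|_{L^2(\Omega)}^2\le C_0\log T,\qquad \|\bar a\|_{C^j}\le C\ell^{-j-1},\qquad
	\|\tilde a\|_{C^j}\le CT^{-\nu}\ell^{-1}(m+\ell^{-1})^j .
\end{equation}

\subsection{Step 3: choice of the scales}
Given a large $R$, take the largest $N$ with $C_0\log T\le R^2$. Then $\|a\|_{L^2(\Omega)}\le R$ and $e^{cR^2}\le T\le e^{CR^2}$.

For Theorem \ref{thm1}, take $\ell=T^{-16}$, $m\in[T^8,2T^8]$ and $\nu_*=16(j+1)+2$. Then \eqref{scales} holds for every $\mu\in[0,1]$. By \eqref{in}, $\|\tilde a\|_{C^j}\le T^{-1}$, while both norms in \eqref{out} are at least $T$.

For Theorem \ref{thm2}, let $p=k(j+2)+8$ and take $\ell=T^{-1}$, $m\in[T^p,2T^p]$ and $\nu_*=jp+2$. Then \eqref{scales} holds for $\mu\le T^{-2p}$, and $a$ does not depend on $\mu$. By \eqref{in}, $1+\|a\|_{C^j}\le T^{j+2}$. Hence \eqref{out} gives $\|v_z(t_*)\|_{L^2(\Omega)}\ge(1+\|a\|_{C^j})^k\,T$. This proves both theorems. \qed

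\section{Proof of Theorem \ref{thm3}} \label{s4}
In this section constants depend only on $h$. We extend $v$ evenly and periodically in $z$. It suffices to treat smooth data and $\mu>0$, for which the solution is smooth (see \cite{PTZ09}). The general case follows by approximation, compactness and uniqueness.

The spatial mean of $v$ rotates with constant length and is removed by a time-dependent horizontal translation, so we assume that it vanishes. Then $f\bar v^\perp$ is a gradient, and
\begin{equation} \label{rot}
	\partial_tv+f\tilde v^\perp=\Delta_Hv+\mu v_{zz}+\mathcal F,\qquad \mathcal F=-u\cdot\nabla v-\nabla_H\pi .
\end{equation}
The barotropic and baroclinic parts satisfy
\begin{equation} \label{split}
\begin{aligned}
	\partial_t\bar v-\Delta_H\bar v+\bar v\cdot\nabla_H\bar v+\nabla_H\pi&=-\dv_H\overline{\tilde v\otimes\tilde v},\\
	\partial_t\tilde v-\Delta_H\tilde v-\mu\tilde v_{zz}+u\cdot\nabla\tilde v+f\tilde v^\perp&=-\tilde v\cdot\nabla_H\bar v+\dv_H\overline{\tilde v\otimes\tilde v}.
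\end{aligned}
\end{equation}
We use the quantities
\begin{gather*}
	X=\|\nabla_H\bar v\|_{L^2}^2+\|\tilde v\|_{L^4}^4+\|\partial_z^3v\|_{L^2}^2,\qquad
	D_X=\|\nabla_H\partial_z^3v\|_{L^2}^2+\mu\|\partial_z^4v\|_{L^2}^2,\\
	Y=1+\|v\|_{H^3},\qquad Z^2=\|\nabla_Hv\|_{H^3}^2+\mu\|v_z\|_{H^3}^2 .
\end{gather*}
Since $H^2$ is an algebra, and since $-\nabla_H\pi$ is an orthogonal projection of $u\cdot\nabla v$ that commutes with derivatives,
\begin{equation} \label{F}
	\|\mathcal F\|_{H^2}\le\|u\cdot\nabla v\|_{H^2}\le CY\|\nabla_Hv\|_{H^2}\le CYZ,\qquad \|w\|_{H^3}\le CZ.
\end{equation}

\subsection{Step 1: polynomial control of $Y$ and $Z$ by $X$}
Let $M\ge R$. We claim that
\begin{equation} \label{closure}
	\sup_{[0,t]}X\le M\ \text{ and }\ \int_0^tD_X\,ds\le M
	\quad\Longrightarrow\quad \sup_{[0,t]}Y^2+\int_0^tZ^2\,ds\le M^C .
\end{equation}
The Coriolis term does no work, so
\begin{equation} \label{H3}
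	\frac d{dt}\|\nabla_H^3v\|_{L^2}^2+\|\nabla_H^4v\|_{L^2}^2+\mu\|\nabla_H^3v_z\|_{L^2}^2\le C\|\nabla_H^2(u\cdot\nabla v)\|_{L^2}^2 .
\end{equation}
At each $x$ we have $\|\nabla_H^2(u\cdot\nabla v)\|_{L^2_z}\le C\sum_{i=0}^2\|\nabla_H^iv\|_{H^1_z}\|\nabla_H^{3-i}v\|_{L^2_z}$. Put $S=1+\|\nabla_H^4v\|_{L^2}$. By hypothesis, $v$ is bounded by $M^C$ in $L^4_xL^2_z$ and in $L^2_xH^3_z$. Interpolation in $z$ and the Plancherel theorem give
\[
	\|v\|_{L^3_xH^1_z}\le M^C,\qquad \|\nabla_Hv\|_{L^2_xH^1_z}\le M^CS^{1/4},\qquad \|\nabla_H^2v\|_{L^2_xH^1_z}\le M^CS^{1/2}.
\]
The two dimensional Gagliardo--Nirenberg inequalities between $L^4$ and $H^4$, for $L^2_z$-valued functions, give
\[
	\|\nabla_H^3v\|_{L^6_xL^2_z}\le M^CS^{19/21},\qquad \|\nabla_H^2v\|_{L^\infty_xL^2_z}\le M^CS^{5/7},\qquad
	\|\nabla_Hv\|_{L^\infty_xL^2_z}\le M^CS^{3/7}.
\]
Multiplying corresponding entries, we get $\|\nabla_H^2(u\cdot\nabla v)\|_{L^2}\le M^CS^{27/28}$. By the Young inequality and $\|\nabla_H^3v\|_{L^2}\le C\|\nabla_H^4v\|_{L^2}$, the estimate \eqref{H3} becomes
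\[
	\frac d{dt}\|\nabla_H^3v\|_{L^2}^2+c\|\nabla_H^3v\|_{L^2}^2\le M^C .
\]
Hence $Y\le M^C$. By \eqref{F} and interpolation, the right-hand side of \eqref{H3} is then at most $M^C\|\nabla_Hv\|_{L^2}^{2/3}Z^{4/3}$. On the other hand, $Z^2$ is bounded by a multiple of the sum of $D_X$ and the dissipation in \eqref{H3}. Since $\int_0^t\|\nabla_Hv\|_{L^2}^2\,ds\le CR^2$ by the energy equality, integration of \eqref{H3} and the Young inequality prove \eqref{closure}.

\subsection{Step 2: averaging the production of $X$}
Using \eqref{split} and the identity $\int(\bar v\cdot\nabla_H\bar v)\cdot\Delta_H\bar v=0$, we find
\begin{equation} \label{X}
	\frac{dX}{dt}+D_X\le J(v),
\end{equation}
where
\[
	J(v)=2\int\dv_H\overline{\tilde v\otimes\tilde v}\cdot\Delta_H\bar v
	+4\int|\tilde v|^2\tilde v\cdot\big(\dv_H\overline{\tilde v\otimes\tilde v}-\tilde v\cdot\nabla_H\bar v\big)
	-2\int\partial_z^3v\cdot[\partial_z^3,u\cdot\nabla]v .
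\]
Let $O_\alpha v=\bar v+\tilde v\cos\alpha+\tilde v^\perp\sin\alpha$. The terms of $J$ that do not contain $\bar v$ are odd in $\tilde v$. In the other terms, averaging over $\alpha$ replaces $\tilde v\otimes\tilde v$ or $\partial_z^3v\otimes\partial_z^3v$ by a multiple of the identity, and the result vanishes because $\dv_H\bar v=0$. Thus $\int_0^{2\pi}J(O_\alpha v)\,d\alpha=0$. The functional
\[
	\Xi(v)=\frac1{2\pi}\int_0^{2\pi}\alpha\,J(O_\alpha v)\,d\alpha
\]
therefore satisfies $\Xi'(v)[\tilde v^\perp]=J(v)$. By \eqref{rot},
\begin{equation} \label{Xi}
	fJ(v)=-\frac d{dt}\Xi(v)+\Xi'(v)\big[\Delta_Hv+\mu v_{zz}+\mathcal F\big].
\end{equation}
We claim that
\begin{equation} \label{rem}
	|\Xi(v)|\le CY^5,\qquad \big|\Xi'(v)[\Delta_Hv+\mu v_{zz}+\mathcal F]\big|\le CY^4Z^2 .
\end{equation}
The functional $\Xi$ is a linear combination, with constant coefficients, of integrals of products of components of
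\[
	\tilde v\,\nabla_H\tilde v\,\nabla_H^2\bar v,\qquad \tilde v^{\,4}\nabla_H\bar v,\qquad
	\tilde v^{\,3}\,\overline{\tilde v\nabla_H\tilde v},\qquad
	\partial_z^{3-i}\nabla_Hv^\sharp\,\partial_z^iv\,\partial_z^3v\quad(i=1,2,3),
\]
where $v^\sharp$ is $\bar v$ or $\tilde v$.

The first three types are bounded by $CY^5$. For their derivatives we use $\|\Delta_Hv+\mu v_{zz}+\mathcal F\|_{H^2}\le CYZ$. After an integration by parts in $x$ if necessary, one of the remaining factors carries a horizontal derivative and supplies the second factor $Z$.

The last type is $I(\nabla_Hv^\sharp,v,v)$, where
\[
	I(A_1,A_2,A_3)=\int\partial_z^{3-i}A_1\,\partial_z^iA_2\,\partial_z^3A_3,\qquad
	|I|\le C\|A_1\|_{H^2}\|A_2\|_{H^3}\|A_3\|_{H^3},
\]
because $H^{i-1}\cdot H^{3-i}\subset L^2$. This completes the first bound in \eqref{rem}. For the second there are three cases.
\begin{itemize}
	\item If $\Delta_H$ or $\mu\partial_z^2$ acts on one argument, move one derivative to the other two. Then two arguments carry an extra $\nabla_H$ or $\sqrt\mu\,\partial_z$, and the result is $O(YZ^2)$.
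	\item If $\mathcal F$ stands in the first argument, move $\nabla_H$ to the other two. By \eqref{F} the result is $O(Y^2Z^2)$.
	\item If $\mathcal F$ stands in the second or third argument, use that $\partial_z^l\mathcal F+w\,\partial_z^{l+1}v$ is $O(YZ)$ in $H^{3-l}$ for $l=1,2,3$. Since $\|\nabla_Hv^\sharp\|_{H^2}\le CZ$, the sum of these two terms equals, up to $O(Y^2Z^2)$,
	\[
		-\int w\,\partial_z^{3-i}\nabla_Hv^\sharp\,\partial_z\big(\partial_z^iv\,\partial_z^3v\big)
		=\int\partial_z\big(w\,\partial_z^{3-i}\nabla_Hv^\sharp\big)\,\partial_z^iv\,\partial_z^3v .
	\]
	The first factor on the right is $O(Z^2)$ in $H^{i-1}$, so this is again $O(Y^2Z^2)$.
\end{itemize}
This proves \eqref{rem}.

\subsection{Step 3: conclusion}
Let $M=X(0)+R\le R^C$. As long as $X+\int_0^tD_X\,ds\le M$, the estimate \eqref{closure} applies. Then \eqref{X}, \eqref{Xi} and \eqref{rem} give
\[
	X(t)+\int_0^tD_X\,ds\le X(0)+\frac C{|f|}\sup_{[0,t]}Y^5\Big(1+\int_0^tZ^2\,ds\Big)\le X(0)+\frac{R^C}{|f|}.
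\]
If $|f|\ge R^{N_0}$ with $N_0$ large, the right-hand side is at most $X(0)+1<M$. By continuity the hypothesis of \eqref{closure} holds for all $t\ge0$. Its conclusion is the desired bound, after increasing $N_0$ if necessary. \qed

\begin{thebibliography}{99}
\bibitem{ABC22} D. Albritton, E. Bru\'e and M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. \textbf{196} (2022), 415--455.
\bibitem{BMN99} A. Babin, A. Mahalov and B. Nicolaenko, \emph{Global regularity of 3D rotating Navier--Stokes equations for resonant domains}, Indiana Univ. Math. J. \textbf{48} (1999), 1133--1176.
\bibitem{CLT2016} C. Cao, J. Li and E. S. Titi, \emph{Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion}, Comm. Pure Appl. Math. \textbf{69} (2016), 1492--1531.
\bibitem{CaTi07} C. Cao and E. S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. \textbf{166} (2007), 245--267.
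\bibitem{GILT22} T.-E. Ghoul, S. Ibrahim, Q. Lin and E. S. Titi, \emph{On the effect of rotation on the life-span of analytic solutions to the 3D inviscid primitive equations}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 747--806.
\bibitem{Gre00} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000), 1067--1091.
\bibitem{Her83} M. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. \textbf{58} (1983), 453--502.
\bibitem{HiKa2016} M. Hieber and T. Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 1077--1115.
\bibitem{HQSZ26} T. Y. Hou, X. Qin, P. Song and W. Zhang, \emph{A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations}, arXiv:2611.06117.
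\bibitem{JiSv15} H. Jia and V. \v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. \textbf{268} (2015), 3734--3766.
\bibitem{Ju07} N. Ju, \emph{The global attractor for the solutions to the 3D viscous primitive equations}, Discrete Contin. Dyn. Syst. \textbf{17} (2007), 159--179.
\bibitem{Kas26} T. Kashiwabara, \emph{Single exponential $H^1$-upper bounds for the primitive equations}, arXiv:2601.09183.
\bibitem{Kob06} G. M. Kobelkov, \emph{Existence of a solution ``in the large'' for the 3D large-scale ocean dynamics equations}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 283--286.
\bibitem{KuZi07} I. Kukavica and M. Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity \textbf{20} (2007), 2739--2753.
\bibitem{LiTi2018} J. Li and E. S. Titi, \emph{Recent advances concerning certain class of geophysical flows}, in: Handbook of Mathematical Analysis in Mechanics of Viscous Fluids, Springer, 2018.
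\bibitem{LLT22} Q. Lin, X. Liu and E. S. Titi, \emph{On the effect of fast rotation and vertical viscosity on the lifespan of the 3D primitive equations}, J. Math. Fluid Mech. \textbf{24} (2022), no.~73.
\bibitem{PTZ09} M. Petcu, R. Temam and M. Ziane, \emph{Some mathematical problems in geophysical fluid dynamics}, in: Handbook of Numerical Analysis, Vol.~14, Elsevier, 2009, 577--750.
\bibitem{Ray17} Lord Rayleigh, \emph{On the dynamics of revolving fluids}, Proc. Roy. Soc. London A \textbf{93} (1917), 148--154.
\bibitem{Sim83} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.
\end{thebibliography}
\end{document}
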